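\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\EP}{EP}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\asr}{asr}
\newcommand{\rA}{\mathsf{A}}
\newcommand{\rB}{\mathsf{B}}
\newcommand{\rC}{\mathsf{C}}
\newcommand{\rD}{\mathsf{D}}
\newcommand{\rE}{\mathsf{E}}
\newcommand{\rF}{\mathsf{F}}
\newcommand{\rG}{\mathsf{G}}

\title{A short proof of the relative Dennis--Vaserstein decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sinchuk and Smolensky that writes the relative elementary subgroup of a Chevalley group as a product of two parabolic subgroups and a unipotent one.
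The proof works for any two end nodes of any connected Dynkin diagram, $\rE_8$ included, and needs only the ordinary stable rank.
\end{abstract}

\maketitle

\section{Introduction}

A Chevalley group over a commutative ring usually has no Bruhat decomposition.
In the stability theory of $\K_1$ and $\K_2$ one works instead with factorizations into parabolic and unipotent subgroups, which exist when the stable rank is small enough.
The factorization named after Dennis and Vaserstein originated in the linear case and was carried over to Chevalley groups by M.~Stein~\cite[Theorems~2.5 and~4.1]{St78} (see also~\cite{VS10} and~\cite[Proposition~3.1]{Si13}).
S.~Sinchuk and A.~Smolensky obtained it for the relative elementary group $\E(\Phi,R,I)$ in~\cite[Theorem~1]{SS}.

Our aim is to give a simpler proof of their theorem. It yields the following stronger statement, whose notation is explained in sections~\ref{sec:prelim} and~\ref{sec:stability}.

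\begin{thm}\label{thm:main}
Let $I$ be an ideal of a commutative ring $R$ and let $\Phi$ be a reduced irreducible root system of rank $\ell\geqslant 2$.
Let $r\neq s$ be end nodes of its Dynkin diagram, at distance $d$ from each other.
If $\sr(I)\leqslant d$, then
\[ \E(\Phi,R,I)=\EP_r(R,I)\cdot\U(\Sigma_r^-\cap\Sigma_s^-,I)\cdot\EP_s(R,I). \]
\end{thm}

The statement in~\cite{SS} omits $\rE_8$ and the pair $\{1,2\}$ in $\rE_6$, $\rE_7$.
For the pair $\{1,\ell\}$ in $\rE_6$, $\rE_7$ it assumes $\asr(I)\leqslant d$, where the absolute stable rank $\asr(I)$ is by definition at least $\sr(I)$.
In all other cases the two statements coincide.
With $I=R$, Theorem~\ref{thm:main} also settles~\cite[Problem~6]{SSV} for pairs of end nodes.

The simplification comes from Proposition~\ref{prop:UMU}: for every ideal $I$,
\[ \E(\Phi,R,I)=\U(\Phi^+,I)\cdot M\cdot\U(\Phi^-,I), \]
where $M$ is generated by the relative rank one subgroups of the \emph{simple} roots.
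We have not seen this factorization elsewhere; the closest results we know are the generation theorems~\cite[Theorem~2]{Va86} and~\cite[Theorem~3.4]{Ste}.
It lets us test a decomposition on simple roots alone, as one does when $I=R$.
The proof in~\cite{SS} has to reach every negative root.
For this it uses Stepanov's generation theorem, Weyl group orbits, commutator calculations for $\rB_\ell$ and $\rF_4$, and a second stability argument for $\rC_\ell$.
None of these steps is needed here.
We also do without the weight diagrams, the orthogonal calculation with $\asr(I)$, and the separate treatment of rank two through Gauss decomposition.

The other ideas are borrowed.
Corollary~\ref{cor:reduction} is a relative form of O.~Tavgen's rank reduction~\cite{Ta}.
That method was applied to Gauss decomposition in~\cite{SSV}, where it likewise replaces $\asr$ by $\sr$, and to relative Gauss decomposition in~\cite[\S~4.1]{SS}, from which we take the closing step of the proof of Proposition~\ref{prop:UMU}.
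The set $B$ of section~\ref{sec:DV} and its use in Lemma~\ref{lem:r} follow Stein's method as presented in~\cite{Si13,SS}.
Lemma~\ref{lem:column} is known, and its use of squares to produce symmetric matrices comes from~\cite[\S~3.3]{SS}.
Everything is proved below, apart from the standard facts listed in sections~\ref{sec:prelim} and~\ref{sec:sr}.

\section{Preliminaries}\label{sec:prelim}

The simple roots $\alpha_1,\ldots,\alpha_\ell$ of $\Phi$ are numbered as in Bourbaki, and $\Pi=\{1,\ldots,\ell\}$ is the set of nodes of the Dynkin diagram.
We write $\Delta_i$, $\Sigma_i^+$, $\Sigma_i^-$ for the sets of roots whose coefficient at $\alpha_i$ is zero, positive and negative, respectively.
For $J\subseteq\Pi$ let $\Phi_J$ be the subsystem spanned by the $\alpha_j$, $j\in J$. Thus $\Delta_i=\Phi_{\Pi\setminus\{i\}}$.

Let $\G(\Phi,R)$ be the simply connected Chevalley group, with root elements $x_\alpha(\xi)$, and put $X_\alpha(I)=\{x_\alpha(\xi)\mid\xi\in I\}$.
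It contains the simply connected groups $\G(\Phi_J,R)$.
The group $\E(\Phi_J,R)$ is generated by the $X_\alpha(R)$, $\alpha\in\Phi_J$, and $\E(\Phi_J,R,I)$ is its smallest normal subgroup containing all $X_\alpha(I)$, $\alpha\in\Phi_J$.
For a closed subset $\Sigma$ of $\Phi^+$ or $\Phi^-$ put $\U(\Sigma,I)=\langle X_\alpha(I)\mid\alpha\in\Sigma\rangle$.
The elementary parabolic subgroups are
\[ \EP_i(R,I)=\E(\Delta_i,R,I)\cdot\U(\Sigma_i^+,I). \]
We abbreviate the following subgroups of level $I$:
\[ U^\pm=\U(\Phi^\pm,I),\qquad U_J^\pm=\U(\Phi_J^\pm,I),\qquad N_J^\pm=\U(\Phi^\pm\setminus\Phi_J,I),\qquad M_J=\E(\Phi_J,R,I). \]
For $J=\{i\}$ we write $N_i^\pm$ and $M_i$. So $M_i$ is the relative rank one subgroup of the root $\alpha_i$.

We use the following standard facts (see~\cite{VP} and~\cite[Part~II, Chapter~1]{Ja}).

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:gen}
The subgroups $X_{\pm\alpha_i}(R)$, $i\in\Pi$, generate $\E(\Phi,R)$.
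The subgroups $X_\alpha(I)$ and $X_{-\alpha}(I)$ are conjugate in $\E(\Phi,R)$.

\item\label{F:unip}
An element of $\U(\Sigma,R)$ is uniquely a product $\prod_{\alpha\in\Sigma}x_\alpha(\xi_\alpha)$, taken in any prescribed order.
It lies in $\U(\Sigma,I)$ exactly when all $\xi_\alpha\in I$, that is, when it is trivial modulo $I$.

\item\label{F:levi}
(Levi decomposition.) The group $\E(\Phi_J,R)$ normalizes $\U(\Phi^\pm\setminus\Phi_J,R)$.
By~\ref{F:unip} it therefore normalizes $N_J^\pm$, and
\[ U^\pm=N_J^\pm U_J^\pm=U_J^\pm N_J^\pm,\qquad [\,\U(\Phi^\pm\setminus\Phi_J,R),\,M_J\,]\subseteq N_J^\pm. \]
In particular, $\EP_i(R,I)$ is a normal subgroup of $\EP_i(R,R)$ and contains $U^+$.

\item\label{F:par}
Let $P_s$ be the standard parabolic subgroup scheme of $\G(\Phi,-)$ with roots $\Delta_s\cup\Sigma_s^+$.
It is a closed subscheme, so membership in $P_s(R)$ can be checked after localizing at the maximal ideals of $R$.
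One has $P_s(R)\cap\U(\Phi^-,R)=\U(\Delta_s^-,R)$.
If $\Phi_J$ is of type $\rA$, $\rC$ or $\rD$ with first node $s$, then $P_s(R)\cap\G(\Phi_J,R)$ is the stabilizer of the highest weight line $Re_1$ in the natural module of $\G(\Phi_J,R)$.
\end{enumerate}

\section{Stability conditions}\label{sec:stability}

\subsection{Relative stable rank}\label{sec:sr}
A column over $R$ is \emph{$I$-unimodular} if its entries generate the unit ideal and it equals $e_1=(1,0,\ldots,0)^t$ modulo $I$.
The \emph{stable rank} $\sr(I)$ is the least $n\geqslant1$ with the following property: whenever a column $(p,\tau)\in R^n\oplus R$ is $I$-unimodular, so is $p+\tau c$ for some $c\in I^n$.
This property then holds for all $n\geqslant\sr(I)$, see~\cite[Theorem~1]{Va71}.

\subsection{Action of unipotent radicals}
The stable rank enters the proof only through the next lemma.

\begin{lemma}\label{lem:column}
Let $\sr(I)\leqslant d$, and let $\Psi$ be either $\rA_m$ with $m\geqslant d$, or $\rC_d$.
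For every $I$-unimodular column $v$ in the natural module of $\G(\Psi,R)$ there are $x\in\U(\Psi^+,I)$ and $y\in\U(\Psi^-,I)$ such that $yxv\in Re_1+\ldots+Re_d$.
\end{lemma}

\begin{proof}
In type $\rC_d$ order the basis as $e_1,\ldots,e_d,e_{-1},\ldots,e_{-d}$.
Write $v=(p,q)$ with $p\in R^d$, and split matrices into blocks accordingly.
Call a block $a$ \emph{admissible} if its entries lie in $I$ and, in type $\rC_d$, it is symmetric.
For admissible $a$ of the appropriate size we have
$\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)\in\U(\Psi^+,I)$ and
$\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)\in\U(\Psi^-,I)$.

Given columns $u,f$ over $R$ and $c$ over $I$ of the appropriate heights, there is an admissible $a$ with
\begin{equation}\label{eq:square} au=(f^tu)^2c. \end{equation}
Namely, take $a=(f^tu)\,cf^t$ in type $\rA_m$ and $a=(f^tu)(cf^t+fc^t)-(c^tu)ff^t$ in type $\rC_d$.

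Choose $f$ such that $f^tq\equiv1$ modulo the entries of $p$.
The column $(p,(f^tq)^2)$ is $I$-unimodular, hence so is $p'=p+(f^tq)^2c$ for some $c\in I^d$.
By~\eqref{eq:square} with $u=q$, some $x\in\U(\Psi^+,I)$ sends $(p,q)$ to $(p',q)$.
Now apply~\eqref{eq:square} with $u=p'$, $c=-q$ and a new $f$ satisfying $f^tp'=1$.
This gives $y\in\U(\Psi^-,I)$ sending $(p',q)$ to $(p',0)$.
\end{proof}

\section{Relative parabolic factorizations}

\subsection{Relative rank reduction}
In this subsection the ideal $I$ is arbitrary.

\begin{prop}\label{prop:UMU}
Let $M=\langle M_1,\ldots,M_\ell\rangle$. Then $\E(\Phi,R,I)=U^+MU^-$.
\end{prop}

\begin{proof}
By~\ref{F:levi}, for every $i$ we have
\[ U^\pm M_i=N_i^\pm M_i=M_iN_i^\pm=M_iU^\pm. \]
Hence $U^\pm M=MU^\pm$, so $U^+M$ and $MU^-$ are subgroups.

Put $S=U^+MU^-$ and let $x\in X_{\alpha_i}(R)$.
The element $x$ normalizes $U^+$ and $M_i$, and for $j\neq i$ we have $[x,M_j]\subseteq N_j^+\subseteq U^+$ by~\ref{F:levi}.
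Conjugation by $x$ therefore maps the subgroup $U^+M$ into itself.
It also preserves $M_iU^-=M_iN_i^-$. Thus
\[ xSx^{-1}\subseteq U^+M\cdot M_iU^-=S. \]
For $x\in X_{-\alpha_i}(R)$ the same argument with the signs exchanged gives $xSx^{-1}\subseteq U^+M_i\cdot MU^-=S$.
By~\ref{F:gen}, the set $S$ is invariant under conjugation by $\E(\Phi,R)$.

Conjugating the equality $U^+S=S$, we get $(gU^+g^{-1})S=S$ for all $g\in\E(\Phi,R)$.
The subgroups $gU^+g^{-1}$ generate $\E(\Phi,R,I)$ by~\ref{F:gen}, and $1\in S$.
So $\E(\Phi,R,I)\subseteq S$. The reverse inclusion is clear.
\end{proof}

\begin{cor}\label{cor:reduction}
Let $C$ be a subset of $\G(\Phi,R)$ containing $1$.
Suppose that every node belongs to some $J\subseteq\Pi$ with $M_JC\subseteq U_J^+U_J^-C$.
Then $\E(\Phi,R,I)\subseteq U^+U^-C$.
\end{cor}

\begin{proof}
Put $A=U^+U^-C$. By~\ref{F:levi} we have $U^+U^-=N_J^+N_J^-U_J^+U_J^-$, so for each $J$ as in the statement
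\[ M_JA=N_J^+N_J^-M_JC\subseteq N_J^+N_J^-U_J^+U_J^-C=A. \]
Since $M_i\subseteq M_J$ for $i\in J$, it follows that $MA\subseteq A$.
Also $U^-\subseteq A$ and $U^+A=A$. Hence $U^+MU^-\subseteq A$, and Proposition~\ref{prop:UMU} applies.
\end{proof}

\subsection{Relative Dennis--Vaserstein decomposition}\label{sec:DV}
We now assume the hypotheses of Theorem~\ref{thm:main}.
Taking inverses shows that its conclusion is symmetric in $r$ and $s$.
After exchanging them if necessary, we are in one of three situations.
\begin{enumerate}[label=(\alph*)]
\item\label{case:A} $\Delta_r$ has type $\rA_{\ell-1}$, where $\ell-1\geqslant d$.
This covers $\rA_\ell$, $\rB_\ell$, $\rC_\ell$, $\rG_2$ with $r=\ell$, as well as $\rD_\ell$ with $r\in\{\ell-1,\ell\}$ and $\rE_\ell$ with $r=2$.
\item\label{case:C} $\Phi=\rF_4$, $(r,s)=(1,4)$, $d=3$, and $\Delta_r$ has type $\rC_d$.
\item\label{case:D} $\Phi=\rE_\ell$, $(r,s)=(1,\ell)$, $d=\ell-2$, and $\Delta_r$ has type $\rD_{d+1}$.
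\end{enumerate}
In each of them the diagram of $\Delta_r$ has a standard numbering with first node $s$.
Let $V$ be the corresponding natural module of $\G(\Delta_r,R)$, with its usual weight basis $e_1,e_2,\ldots$, and set
\[ F=Re_1+\ldots+Re_d,\qquad B=\{\,b\in\E(\Delta_r,R,I)\mid be_1\in F\,\}. \]
We shall apply Corollary~\ref{cor:reduction} to $C=B\cdot\EP_s(R,I)$.
The first lemma below deals with the nodes other than $r$, and the second with $r$ itself.

\begin{lemma}\label{lem:other}
Every node other than $r$ belongs to some $J\subseteq\Pi\setminus\{r\}$ with $M_JB\subseteq U_J^+U_J^-B$.
\end{lemma}

\begin{proof}
In cases~\ref{case:A} and~\ref{case:C} take $J=\Pi\setminus\{r\}$ and $V_J=V$.
In case~\ref{case:D} the diagram $\rD_{d+1}$ is the union of two chains $J$ of type $\rA_d$ starting at $s$.
The corresponding groups $\G(\Phi_J,R)$ preserve $V_J=F\oplus Re_{d+1}$ and $V_J=F\oplus Re_{-(d+1)}$, respectively.
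In all cases $V_J$ is the natural module of $\G(\Phi_J,R)$, and $F$ is spanned by its first $d$ basis vectors.

Let $g\in M_J$ and $b\in B$.
The vector $gbe_1$ lies in $V_J$. It is $I$-unimodular, being the first column of an invertible matrix that is trivial modulo $I$.
Lemma~\ref{lem:column} gives $x\in U_J^+$ and $y\in U_J^-$ with $yxgb\in B$.
Then $gb\in x^{-1}y^{-1}B$.
\end{proof}

\begin{lemma}\label{lem:r}
For every $b\in B$ one has $b^{-1}M_rb\subseteq\EP_s(R,I)$.
\end{lemma}

\begin{proof}
We first show that $u=b^{-1}x_{-\alpha_r}(\xi)b$ lies in $P_s(R)$ for all $\xi\in R$.
For this we may assume, by~\ref{F:par}, that $R$ is local.
Then one of the $d$ coordinates of $be_1\in F$ is a unit.
The first $d-1$ nodes of $\Delta_r$ form a chain $K$, and $\E(\Phi_K,R)$ acts on $F$ as the group generated by the elementary $d\times d$ transvections.
So $hbe_1\in Re_1$ for some $h\in\E(\Phi_K,R)$ (if $d=1$, take $h=1$), and $hb\in P_s(R)$ by~\ref{F:par}.
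The nodes of $K$ are at distance at most $d-2$ from $s$, so none of them is adjacent to $r$.
Hence $h$ commutes with $x_{-\alpha_r}(\xi)$. Since $-\alpha_r\in\Delta_s$, we obtain
\[ u=(hb)^{-1}x_{-\alpha_r}(\xi)(hb)\in P_s(R). \]

Now let $R$ be arbitrary again, and let $\mathfrak a$ be either $I$ or $R$.
By what we have just shown and \ref{F:unip}--\ref{F:par},
\begin{align*}
b^{-1}X_{-\alpha_r}(\mathfrak a)\,b&\subseteq\U(\Sigma_r^-,\mathfrak a)\cap P_s(R)\subseteq\U(\Delta_s^-,\mathfrak a)\subseteq\EP_s(R,\mathfrak a),\\
b^{-1}X_{\alpha_r}(\mathfrak a)\,b&\subseteq\U(\Sigma_r^+,\mathfrak a)\subseteq\EP_s(R,\mathfrak a).
\end{align*}
The group $M_r$ is generated by the conjugates of $X_{\pm\alpha_r}(I)$ under $\langle X_{\alpha_r}(R),X_{-\alpha_r}(R)\rangle$.
As $\EP_s(R,R)$ normalizes $\EP_s(R,I)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $C=B\cdot\EP_s(R,I)$ contains $1$.
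It satisfies the hypothesis of Corollary~\ref{cor:reduction} at the nodes other than $r$ by Lemma~\ref{lem:other}.
At the node $r$ take $J=\{r\}$, for which Lemma~\ref{lem:r} gives $M_rC\subseteq C$.
The corollary and~\ref{F:levi} now yield
\[ \E(\Phi,R,I)\subseteq U^+U^-\E(\Delta_r,R,I)\cdot\EP_s(R,I)=\EP_r(R,I)\cdot\U(\Sigma_r^-,I)\cdot\EP_s(R,I). \]
By~\ref{F:unip} we have $\U(\Sigma_r^-,I)=\U(\Sigma_r^-\cap\Sigma_s^-,I)\cdot\U(\Sigma_r^-\cap\Delta_s,I)$, and the second factor lies in $\EP_s(R,I)$.
Thus $\E(\Phi,R,I)$ is contained in the required product.
The reverse inclusion holds because all three factors are subgroups of $\E(\Phi,R,I)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem{Si13} S.~Sinchuk, \emph{Improved stability for odd-dimensional orthogonal group}, arXiv:1312.3440.

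\bibitem{SS} S.~Sinchuk, A.~Smolensky, \emph{Decompositions of congruence subgroups of Chevalley groups}, arXiv:1511.02906.

\bibitem{SSV} A.~Smolensky, B.~Sury, N.~Vavilov, \emph{Gauss decomposition for Chevalley groups, revisited}, arXiv:1109.5254.

\bibitem{St78} M.~R.~Stein, \emph{Stability theorems for $K_1$, $K_2$ and related functors modeled on Chevalley groups}, Japan. J. Math. 4 (1978), 77--108.

\bibitem{Ste} A.~Stepanov, \emph{Elementary calculus in Chevalley groups over rings}, J. Prime Res. Math. 9 (2013), 79--95.

\bibitem{Ta} O.~I.~Tavgen, \emph{Bounded generation of Chevalley groups over rings of algebraic $S$-integers}, Math. USSR-Izv. 36 (1991), 101--128.

\bibitem{Va71} L.~N.~Vaserstein, \emph{Stable rank of rings and dimensionality of topological spaces}, Funct. Anal. Appl. 5 (1971), 102--110.

\bibitem{Va86} L.~N.~Vaserstein, \emph{On normal subgroups of Chevalley groups over commutative rings}, T\^ohoku Math. J. 38 (1986), 219--230.

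\bibitem{VP} N.~Vavilov, E.~Plotkin, \emph{Chevalley groups over commutative rings. I. Elementary calculations}, Acta Appl. Math. 45 (1996), 73--113.

\bibitem{VS10} N.~A.~Vavilov, S.~S.~Sinchuk, \emph{Dennis--Vaserstein type decompositions}, J. Math. Sci. (N.\,Y.) 171 (2010), 331--337.

\end{thebibliography}

\end{document}
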